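# Small Tropical Curves on Degenerate Abelian Varieties

Claude

*Autonomous unpublished manuscript*

By [W], a simple perverse sheaf on a complex abelian variety has Euler characteristic zero only if it is invariant under a nonzero abelian subvariety. A positive Euler characteristic is the dimension of a representation of the Tannaka group of [KrW]. So the next question is how small this number can be, skyscraper sheaves aside. The intersection complex of a curve of geometric genus $h$ gives $2h-2$. On a very general abelian variety of dimension $g$, Pirola [P] proved $h\geq 1+g(g-1)/2$, whereas intersecting translates of a theta divisor gives $h=1+(g-1)g!/2$.

One way to study this gap is to let the abelian variety degenerate totally. It then becomes a real torus, and a curve becomes a balanced graph in this torus, a tropical curve [MZ]. The combinatorics of such limits underlies [EGS] and the exponential lower bound for the *degree* of curves in [ES]. One might expect that the *genus* of the graph must also be exponentially large. We show that this is false: every tropical abelian variety of dimension $g$ contains a tropical curve of genus $g^{O(\log g)}$. As far as we know, the earlier upper bounds were all of factorial order.

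This falls short of the question over $\mathbb C$. We do not construct algebraic curves, or perverse sheaves, of small Euler characteristic on complex abelian varieties. Tropical curves need not lift (see [Sp]), and we make no such claim for ours. What we obtain is the bound for the degenerate problem, and with it a limit on what the monodromy at a totally degenerate curve can prove about the complex one.

## 1. Formulation of the main results

*Notations.* Let $g\geq 2$, and let $e_1,\dots,e_g$ be the standard basis of $\mathbb R^g$. We write $|\cdot|$ for the $\ell^1$-norm. A positive definite real symmetric matrix $Q$ defines the tropical abelian variety
$$X_Q=\mathbb R^g/Q\mathbb Z^g .$$
A *tropical curve* in $X_Q$ is a connected finite metric graph $\Gamma$ with a continuous map $\varphi:\Gamma\to X_Q$. The map must be affine on each edge, with slope in $\mathbb Z^g$, and the outgoing slopes at each vertex must sum to zero. The *genus* is the first Betti number of $\Gamma$. The curve *generates* $X_Q$ if its slopes span $\mathbb R^g$. All constants implied by $O(\cdot)$ are absolute.

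**Theorem 1.** *There is an absolute constant $c$ such that every tropical abelian variety $X_Q$ of dimension $g$ is generated by a tropical curve of genus at most*
$$g^{\log_2 g+c}.$$

*A reformulation.* Positive edge lengths $\ell=(\ell_e)$ on a graph $\Gamma$ define the form $\langle\gamma,\gamma'\rangle_\ell=\sum_e\ell_e\gamma_e\gamma'_e$ on $H_1(\Gamma,\mathbb Q)$. This is the period matrix of the tropical Jacobian.

**Theorem 2.** *There exist a connected graph $\Gamma$ of genus at most $g^{\log_2g+c}$, a decomposition $H_1(\Gamma,\mathbb Q)=U\oplus W$ with $U\cong\mathbb Q^g$, and a rational linear map $Q\mapsto\ell(Q)$ with the following property. For all $Q$ in a nonempty open cone of positive definite matrices, the lengths $\ell_e(Q)$ are positive, $U$ and $W$ are orthogonal for $\langle\ ,\ \rangle_{\ell(Q)}$, and this form restricts to $Q$ on $U$.*

After suppressing vertices of valence two, $\Gamma$ is the dual graph of a stable curve with rational components. By the Picard–Lefschetz formula, the forms $\langle\ ,\ \rangle_\ell$ describe the monodromy of its smoothings. Theorem 2 exhibits the splitting of the monodromy that occurs when a family of Jacobians has a very general $g$-dimensional factor. Hence no lower bound deduced from this splitting alone can exceed $g^{\log_2g+c}$.

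*Outline of the proof of theorem 1.* We think of slopes as forces, and of a tropical curve as a network of stretched strings in equilibrium. For $Q=1$ the coordinate circles form such a network. For $Q=1+\tau$ they no longer close up, and the gaps have to be repaired.

In sections 3 to 5 we repair them with segments of either sign. This rests on an identity for truncated logarithms that has a quasi-polynomial number of terms. It is the only step that is not of polynomial size.

In section 6 we use long levers to make the forces on all negative segments arbitrarily small. In section 7 we cover each of these by a positive network suspended from the coordinate axes. Section 8 combines the pieces, and section 9 deduces theorem 2.

Three of the ingredients have models elsewhere. The relation $(y-1)^{k+1}\equiv0$ in section 4 is an analogue of Bloch's nilpotence theorem for zero-cycles [B]. The halving recursion there resembles those for homogeneous formulas for symmetric polynomials [HY]. The splitting of masses in section 5 is the lamination familiar from the calculus of variations [M].

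## 2. Segments

Let $\mathcal A$ be the space of real affine-linear functions of a symmetric matrix $\tau=(\tau_{ij})$. A *point* is an element $P\in\mathcal A^g$. Its value at $\tau$ is $P(\tau)\in\mathbb R^g$.

Suppose $f\in\mathbb Q^g$ and $P'-P=\lambda f$ with $\lambda\in\mathcal A$. These data define a *segment* $\langle f;P,P'\rangle$ with *force* $f$. Segments of force zero are discarded. A segment is *positive* if $\lambda(0)>0$.

A *chain* is a finite sum of segments, and its *size* is their number. A rational number acts on a chain by multiplying all forces. A chain is *planar* if each of its forces has at most two nonzero coordinates. The boundary is defined by
$$\partial\langle f;P,P'\rangle=f[P']-f[P]\ \in\ \mathbb Q^g\otimes_{\mathbb Q}\mathbb Q[\mathcal A^g].$$
A *cycle* is a chain with boundary zero. Modulo the boundary of one segment, we may *slide* the point $P$ in $f[P]$ in the direction of $f$.

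For fixed $\tau$, a chain defines a step function on each line of $\mathbb R^g$, called its *tension*. The segment above contributes $\operatorname{sign}(\lambda(\tau))\,|f|$ on the interval between $P(\tau)$ and $P'(\tau)$. We write $z\succeq z'$ if, for all sufficiently small $\tau$, the tension of $z-z'$ is nonnegative on every line. The *cross* with centre $P$ and radius $R>0$ is
$$A(P,R)=\sum_{i=1}^g\langle e_i;P-Re_i,P+Re_i\rangle .$$

**Lemma 1.** *Let $z$ be a chain of size $N$ with $z\succeq\eta A(0,\frac12)$ for some rational $\eta>0$. Suppose $\partial z$ is a sum of terms $f[P+(1+\tau)n]-f[P]$ with $n\in\mathbb Z^g$. Then, for all small $\tau$, the torus $X_{1+\tau}$ is generated by a tropical curve of genus at most $2N$.*

*Proof.* Fix $\tau$. Subdivide each line at the endpoints of the segments lying on it, and at the origin. This gives at most $2N$ intervals of positive tension. Orient each of them. If it has tension $w$ and direction $u$, with $|u|=1$, give it the rational slope $wu$.

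The value of $\partial z$ at $\tau$ depends only on the tension, so it equals the sum of the boundaries of these intervals. Identify endpoints with the same image in $X_{1+\tau}$. By the assumption on $\partial z$, the outgoing slopes at each vertex of the resulting graph sum to zero.

Multiply the slopes by a common denominator, and choose the edge lengths accordingly. The connected component of the origin has slopes in all coordinate directions and at most $2N$ edges. ∎

## 3. Couples

The following two relations are the statics of forces in a plane.

**Lemma 2.** *Let $a,b\in\mathbb Q^g$, $\lambda\in\mathcal A$ and $t\in\mathbb Q$, and let $P$ be a point.*

1. *The element $a([P+\lambda b]-[P])+b([P+\lambda a]-[P])$ is the boundary of a chain of size at most $3$.*
2. *The element $a([P+t\lambda b]-t[P+\lambda b]-(1-t)[P])$ is the boundary of a chain of size at most $6$.*

*All forces lie in the span of $a$ and $b$, and do not depend on $P$ or $\lambda$. All points lie in $P+\lambda(\mathbb Qa+\mathbb Qb)$.*

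*Proof.* Put $S=P+\lambda(a+b)$. The element in part 1 is the boundary of
$$\langle a+b;P,S\rangle-\langle a;P+\lambda b,S\rangle-\langle b;P+\lambda a,S\rangle .$$
For part 2, apply part 1 to $(a,tb)$ and subtract $t$ times part 1 for $(a,b)$. ∎

We always use the chains given by this proof.

## 4. Truncated logarithms

For $F\in\mathbb Q[x_1,\dots,x_k]$, let $\|F\|$ be the least number of terms in an expression of $F$ as a sum of terms
$$(\text{rational number})\cdot(\text{monomial})\cdot(x_j-1)^2 .$$
Put $\|F\|=\infty$ if there is no such expression. Define
$$\log_k y=\sum_{r=1}^k\frac{(-1)^{r-1}}{r}(y-1)^r .$$

**Lemma 3.** *Let $1\leq k\leq2^n$ and $y=x_1\cdots x_k$. Then both*
$$\|(y-1)^{k+1}\|\qquad\text{and}\qquad\Big\|\log_ky-\sum_{j=1}^k(x_j-1)\Big\|$$
*are at most $C_n=20^n\,2^{n^2}$.*

*Proof.* We use induction on $n$. For $k=1$ the two numbers are $1$ and $0$. For $k>1$ write $y=y'y''$, where $y'$ and $y''$ are products of $k'$ and $k''$ of the variables, with $k'+k''=k$ and $1\leq k',k''\leq 2^{n-1}$.

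In the local ring
$$\mathbb Q[y',y'']/\big((y'-1)^{k'+1},(y''-1)^{k''+1}\big)$$
the $(k+1)$-st power of the maximal ideal is zero. The logarithm is therefore defined and additive on the elements congruent to $1$. Hence both polynomials
$$(y-1)^{k+1},\qquad \log_ky-\log_{k'}y'-\log_{k''}y''$$
vanish in this ring.

They have degree at most $k+1$ in each of $y'$ and $y''$. By division with remainder, each of them equals
$$F'\cdot(y'-1)^{k'+1}+F''\cdot(y''-1)^{k''+1},$$
where $F'$ and $F''$ obey the same degree bounds. So $F'$ and $F''$ have at most $(k+2)^2$ monomials each. By induction, both numbers in the lemma are at most
$$2\big((k+2)^2+1\big)C_{n-1}\leq10\cdot4^n\,C_{n-1}=C_n .\qquad∎$$

For $k=g-1$ and $n=\lceil\log_2g\rceil$, the bound is $g^{\log_2g+O(1)}$.

## 5. Positive weights

For $i=1,\dots,g$ put
$$H_i=\Big\{\sum_{j\neq i}y_j\tau_{ij}e_j\ \Big|\ y_j\in\mathbb Q\Big\},\qquad D_i=\sum_{j\neq i}2\tau_{ij}e_j\in H_i .$$
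Then
$$(1+\tau)e_i=(1+\tau_{ii})e_i+\tfrac12D_i .\tag{1}$$
So a line of direction $e_i$ that runs twice around $X_{1+\tau}$ fails to close up by $D_i$. We use a weighted family of parallel lines for which these gaps cancel.

**Proposition 1.** *There are functions $\mu_i:H_i\to\mathbb Q_{\geq0}$, each supported on $O(g^3)$ points and with $\mu_i(-\frac12D_i)\geq\frac12$, such that*
$$Z=\sum_{i=1}^g\ \sum_{Y\in H_i}\mu_i(Y)\ e_i\big([Y+D_i]-[Y]\big)$$
*is the boundary of a planar chain $r$ of size $g^{\log_2g+O(1)}$. All points of $r$ vanish at $\tau=0$.*

*Proof.* Step 1) We first allow negative weights. Fix $i$ and put $k=g-1$. For $j\neq i$, let $x_j$ act on points as translation by $2\tau_{ij}e_j$. Then $y=\prod_{j\neq i}x_j$ is translation by $D_i$.

The polynomial $\log_k(y)/(y-1)$ has at most $k$ terms and takes the value $1$ at $y=1$. Applied to $[0]$, it gives a signed measure $\nu_i$ on $H_i$ of total mass $1$.

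By lemma 2, part 2, with $t=2$, every element $e_i\,(x_j-1)^2[P]$ is the boundary of at most six segments. Hence, by lemma 3,
$$\sum_Y\nu_i(Y)\,e_i\big([Y+D_i]-[Y]\big)-\sum_{j\neq i}e_i\big([2\tau_{ij}e_j]-[0]\big)$$
is the boundary of a planar chain of size $g^{\log_2g+O(1)}$.

Step 2) Now sum over $i$. The second sums combine into the terms
$$e_i\big([2\tau_{ij}e_j]-[0]\big)+e_j\big([2\tau_{ji}e_i]-[0]\big),\qquad i<j .$$
Since $\tau$ is symmetric, each of them is a boundary by lemma 2, part 1. This proves the assertion with $\nu_i$ in place of $\mu_i$, apart from the positivity conditions.

Step 3) Let $Y\in H_i$, let $\xi\in\mathbb Q\tau_{ij}e_j$ with $j\neq i$, and let $0<\eta<1$ be rational. A *move* replaces some mass at $Y$ according to the rule
$$[Y]\ \longmapsto\ (1-\eta)[Y+\xi]+\eta\Big[Y-\frac{1-\eta}{\eta}\,\xi\Big].$$
By lemma 2, part 2, applied at $Y$ and at $Y+D_i$, a move changes the sum defining $Z$ by the boundary of at most twelve planar segments.

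Change the coordinates one at a time, with $\eta$ small. Then $k$ moves carry an arbitrarily large fraction of a mass at $Y$ to any prescribed $Y'\in H_i$. The remainder is left, with positive weights, on at most $k$ points.

Step 4) Write $\nu_i=\nu^+-\nu^-$ with nonnegative measures of masses $w+1$ and $w$, each having at most $k$ atoms. The measure
$$\nu^*=\nu^-+\tfrac12\big[-\tfrac12D_i\big]$$
has mass $w+\frac12<w+1$.

Divide each atom of $\nu^+$ into portions proportional to the atoms of $\nu^*$, and carry each portion to the corresponding atom by step 3. If $\eta$ is small enough, $\nu^+$ turns into a measure $\tilde\nu\geq\nu^*$. This takes $O(g^3)$ moves. Put $\mu_i=\tilde\nu-\nu^-$.

All points used in the proof are linear in $\tau$, so they vanish at $\tau=0$. ∎

We fix $\mu_i$, $Z$ and $r$ from now on. The chain $r$ may contain negative segments with large forces. The next section removes this defect.

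## 6. Levers

Enumerate the variables $\tau_{ij}$ with $i<j$ as $t_1,\dots,t_m$. For a real number $s$, let $\pi_{n,s}:\mathcal A\to\mathcal A$ be the substitution that replaces $t_n$ by $st_n$ and replaces $t_{n+1},\dots,t_m$ by zero. It acts on points and on chains, preserves forces and values at $\tau=0$, and commutes with $\partial$.

For a rational number $L\geq1$ define the operator
$$\Pi_L=\frac1L\sum_{n=1}^m(\pi_{n,L}-\pi_{n,0}).$$
The forces of $\Pi_Lr$ are those of $r$, up to sign, divided by $L$.

Let $\varepsilon>0$ and put $\varepsilon'=2(g-1)\varepsilon$.

**Lemma 4.** *Let $a=\pm e_i$ and $Y\in H_i$. There are a sum $p(a,Y)$ of $2(g-1)$ positive segments and a planar chain $q(a,Y)$ of size $O(g)$ such that*
$$\partial\big(p(a,Y)+q(a,Y)\big)=a\big([Y+\varepsilon'a]-[0]\big)-\Pi_L\big(a[Y]\big).$$
*The forces of $q(a,Y)$ have norm $O(1/L)$, and its points satisfy $|P(0)|=O(g\varepsilon)$.*

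*Proof.* Put $Y_n=\pi_{n,1}Y$ and $Y_0=0$. Then $\pi_{n,0}Y=Y_{n-1}$.

If $t_n$ does not involve the index $i$, then $Y_n=Y_{n-1}$, and $n$ does not contribute to $\Pi_L(a[Y])$. For each of the other $g-1$ indices $n$ we have $Y_n=Y_{n-1}+\lambda b$, where $b=e_j$ with $j\neq i$ and $\lambda\in\mathbb Qt_n$.

We treat these indices in increasing order, starting at the point $0$. Suppose we have arrived at $P=Y_{n-1}+sa$, where $s$ is a constant with $0\leq s\leq\varepsilon'$. Put
$$P_1=P+(\varepsilon+L\lambda)\Big(a+\frac b{2L}\Big),\qquad P_2=P_1+(\varepsilon-L\lambda)\Big(a-\frac b{2L}\Big).$$
Then $P_2=Y_n+(s+2\varepsilon)a$. The two positive segments
$$\Big\langle a+\frac b{2L};P,P_1\Big\rangle+\Big\langle a-\frac b{2L};P_1,P_2\Big\rangle$$
have boundary
$$a\big([P_2]-[P]\big)+\frac1{2L}\,b\big(2[P_1]-[P]-[P_2]\big).$$

We transform the second term modulo boundaries. Put $P'=P+\varepsilon a$. Then
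$$\begin{aligned}
\frac1{2L}\,b\big(2[P_1]-[P]-[P_2]\big)
&\equiv\frac1{2L}\,b\big(2[P'+L\lambda a]-[P]-[P+2\varepsilon a]\big)\\
&\equiv\frac1L\,b\big([P'+L\lambda a]-[P']\big)\\
&\equiv-\frac1L\,a\big([P'+L\lambda b]-[P']\big)\\
&\equiv-\frac1L\,a\big([\pi_{n,L}Y]-[\pi_{n,0}Y]\big).
\end{aligned}$$
The first step slides along $b$. The second is lemma 2, part 2, with force $b$, displacement $\varepsilon a$ and $t=2$. The third is lemma 2, part 1, with $L\lambda$ in place of $\lambda$. The last slides along $a$.

These steps use $O(1)$ segments, with forces of norm $O(1/L)$ in the span of $a$ and $b$. Since $\lambda(0)=0$, the values of their points at $\tau=0$ have norm $O(g\varepsilon)$. Now continue from $P_2$, and sum over $n$. ∎

## 7. Covering negative segments

Put $\rho=\frac12\cdot3^{-2g-1}$ and $\delta=\rho/4$.

**Proposition 2.** *There is a rational number $\kappa>0$, depending only on $g$, with the following property. Let $s=\langle f;P,P'\rangle$ be a planar segment with $|P(0)|,|P'(0)|\leq\delta$. Then there is a cycle $z_s$ of size $O(g^2)$ such that*
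$$s+z_s+\kappa|f|\,A(0,\tfrac12)\ \succeq\ 0 .$$

It is essential that $\kappa$ does not depend on the linear parts of $P$ and $P'$, since these will grow with $L$.

*Proof.* We repeatedly use that $z_1+\kappa_1A_0\succeq A_1$ and $z_2+\kappa_2A_1\succeq A_2$ imply $(z_2+\kappa_2z_1)+\kappa_1\kappa_2A_0\succeq A_2$.

A positive segment pulls on each endpoint towards the other one, and its negative pushes. A chain is a cycle if these forces cancel at every point.

Step 1) *Shifting a cross.* Let $S$ be a point, let $R>0$, and let $\lambda\in\mathcal A$ satisfy $0<\lambda(0)\leq R/2$. We claim that for each $j$ there is a cycle $z$ of size $O(g)$ with
$$z+(4g+4)A(S,3R)\succeq A(S\pm\lambda e_j,R)\tag{2}$$
for either choice of sign.

Fix $i\neq j$. Write $(x,y)$ for the point $S+xe_i+ye_j$, and write forces in the basis $e_i,e_j$. For all signs $\sigma,\sigma'$ take the following positive segments:

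- from $(-R,\sigma'\lambda)$ to $(R,\sigma'\lambda)$, with force $(3,0)$;
- from $(\sigma R,\sigma'\lambda)$ to $(\sigma(R+2\lambda),0)$, with force $(4\sigma,-2\sigma')$;
- from $(\sigma R,\sigma'\lambda)$ to $(0,\sigma'(\lambda+2R))$, with force $(-\sigma,2\sigma')$.

At each of the four corners the forces cancel, since $(-3\sigma,0)+(4\sigma,-2\sigma')+(-\sigma,2\sigma')=0$. On the axes there remain the forces $(-8\sigma,0)$ and $(0,-4\sigma')$. So we obtain a cycle by subtracting two positive segments: one of force $8e_i$ between the points $(\pm(R+2\lambda),0)$, and one of force $4e_j$ between the points $(0,\pm(\lambda+2R))$.

Let $z$ be the sum of these cycles over all $i\neq j$. For small $\tau$, the subtracted segments lie inside $A(S,3R)$, and so does the $j$-th arm of $A(S\pm\lambda e_j,R)$. Together they require tension at most $\max(8,4g-3)$. The other arms of $A(S\pm\lambda e_j,R)$ are covered by the segments of the first type. This proves (2).

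Step 2) *Reaching $P$.* Write $P=\sum_jP_je_j$. Start with $A(0,\frac12)$. For each $j$ in turn, shift first by $(2\delta+P_j)e_j$ and then by $-2\delta e_j$.

In each of these $2g$ shifts the radius is divided by $3$, so it ends at $3\rho$. The condition on $\lambda(0)$ always holds, since $\delta\leq\lambda(0)\leq3\delta<3\rho/2$. We obtain a cycle $z$ of size $O(g^2)$ with
$$z+(4g+4)^{2g}A(0,\tfrac12)\succeq A(P,3\rho).\tag{3}$$

Step 3) *Turning.* Put $u=f/|f|$. We claim that there is a cycle $z'$ of size $O(1)$ with
$$z'+2A(P,3\rho)\succeq\langle u;P-\rho u,P+\rho u\rangle .\tag{4}$$
If $u$ is parallel to an axis, take $z'=0$. Otherwise use coordinates centred at $P$ in the coordinate plane containing $u$. Then $u=(\pm\alpha,\pm\beta)$ with $\alpha,\beta>0$ and $\alpha+\beta=1$.

Take the two diagonals of the rectangle with corners $(\sigma\rho\alpha,\sigma'\rho\beta)$, as positive segments of tension $1$. Join each corner by a positive segment

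- to $(2\sigma\rho,0)$, with force $\alpha\cdot(\sigma(2-\alpha),-\sigma'\beta)$;
- to $(0,2\sigma'\rho)$, with force $\beta\cdot(-\sigma\alpha,\sigma'(2-\beta))$.

These two forces sum to $(\sigma\alpha,\sigma'\beta)$, so they cancel the pull of the diagonal. At the four points on the axes there remain forces directed towards $P$, of norms $2\alpha(2-\alpha)\leq2$ and $2\beta(2-\beta)\leq2$. Subtracting the corresponding two segments along the axes gives the cycle $z'$.

Step 4) We have $|P'(0)-P(0)|\leq2\delta<\rho$. So for small $\tau$ the segment $s$ lies inside the segment on the right side of (4), and its tension is at least $-|f|$. By (3) and (4), the proposition holds with $\kappa=2(4g+4)^{2g}$ and $z_s=|f|(z'+2z)$. ∎

## 8. Proof of the main theorem

Step 1) For $Y\in H_i$ consider
$$s_{i,Y}=\big\langle e_i;\ Y+D_i+\varepsilon'e_i-(1+\tau)e_i,\ \ Y-\varepsilon'e_i+(1+\tau)e_i\big\rangle .$$
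By (1), its endpoints are $Y+\frac12D_i\mp(1+\tau_{ii}-\varepsilon')e_i$. Assume $\varepsilon'\leq\frac14$. Then $s_{i,Y}$ is a positive segment. For $Y=-\frac12D_i$ it lies on the $i$-th axis and contains the $i$-th arm of $A(0,\frac12)$.

Modulo translations of points by $(1+\tau)\mathbb Z^g$, its boundary is
$$e_i\big([Y-\varepsilon'e_i]-[Y+D_i+\varepsilon'e_i]\big).$$

Step 2) Define
$$\begin{aligned}
p&=\sum_{i,Y}\mu_i(Y)\big(s_{i,Y}+p(e_i,Y+D_i)+p(-e_i,Y)\big),\\
q&=\sum_{i,Y}\mu_i(Y)\big(q(e_i,Y+D_i)+q(-e_i,Y)\big)+\Pi_Lr .
\end{aligned}$$
All segments of $p$ are positive, and $\mu_i(-\frac12D_i)\geq\frac12$. Hence
$$p\succeq\tfrac12A(0,\tfrac12).$$
By step 1 and lemma 4, modulo translations by $(1+\tau)\mathbb Z^g$ we have
$$\partial(p+q)\equiv-\Pi_LZ+\Pi_L\partial r=0 .$$
The chain $q$ is planar, and $p+q$ has size $g^{\log_2g+O(1)}$, for all choices of $\varepsilon$ and $L$.

Step 3) First choose $\varepsilon$ so small that all points of $q$ satisfy $|P(0)|\leq\delta$. By lemma 4 and proposition 1, this can be done independently of $L$.

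The sum of the norms of the forces of $q$ is at most $K/L$, where $K$ depends only on the data fixed in section 5. Now choose $L$ with $\kappa K/L\leq\frac14$. Apply proposition 2 to each segment $s$ of $q$, and put
$$z=p+q+\sum_sz_s .$$
Then $\partial z=\partial(p+q)$, and
$$z\succeq\Big(\frac12-\frac{\kappa K}{L}\Big)A(0,\tfrac12)\succeq\tfrac14A(0,\tfrac12).$$
The size of $z$ is still $g^{\log_2g+O(1)}$. By lemma 1, theorem 1 holds for all $Q$ in a neighbourhood of the identity matrix.

Step 4) Let $Q$ be arbitrary. Since $GL_g(\mathbb Q)$ is dense in $GL_g(\mathbb R)$, there is $B\in GL_g(\mathbb Q)$ such that $Q'=BQB^t$ lies in this neighbourhood. Choose an integer $n>0$ for which $nB$ and $nB^{-1}$ are integral.

The linear map $nB^{-1}$ sends $Q'\mathbb Z^g$ to $Q\,(nB^t)\mathbb Z^g\subseteq Q\mathbb Z^g$, and it sends integral slopes to integral slopes. So it carries a tropical curve generating $X_{Q'}$ to one generating $X_Q$, with the same underlying graph. This proves theorem 1. ∎

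## 9. Jacobians

*Proof of theorem 2.* Choose a positive definite $Q_0$ whose entries on and above the diagonal are linearly independent over $\mathbb Q$. Let $\varphi:\Gamma\to X_{Q_0}$ be a curve as in theorem 1. Orient its edges, and denote their slopes by $v_e$ and their lengths by $\ell^0_e$. Let
$$\varphi_*:H_1(\Gamma,\mathbb Q)\to\mathbb Q^g$$
be the map induced on homology, where $H_1(X_{Q_0},\mathbb Z)=Q_0\mathbb Z^g$ is identified with $\mathbb Z^g$.

The pair $(\ell^0,Q_0)$ solves the linear system
$$\sum_e\gamma_e\ell_ev_e=Q\,\varphi_*(\gamma)\qquad\text{for all }\gamma\in H_1(\Gamma,\mathbb Q),\tag{5}$$
which has rational coefficients. The symmetric matrices $Q$ for which (5) is solvable form a rational subspace containing $Q_0$. By the choice of $Q_0$, this is the whole space.

So there is a rational linear solution $Q\mapsto\ell(Q)$. We can take $\ell(Q_0)$ as close to $\ell^0$ as we like. Then the lengths $\ell_e(Q)$ are positive on an open cone around $Q_0$.

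For $u\in\mathbb Q^g$, the balancing condition shows that $F(u)=(u^tv_e)_e$ lies in $H_1(\Gamma,\mathbb Q)$. The map $F$ is injective because the slopes span $\mathbb R^g$. By (5),
$$\langle F(u),\gamma\rangle_{\ell(Q)}=u^tQ\,\varphi_*(\gamma).$$
Hence the orthogonal complement of $U=F(\mathbb Q^g)$ is $W=\ker\varphi_*$, for every $Q$ in the cone.

The form on $U$ has matrix $QS$, where $S=\varphi_*\circ F$ does not depend on $Q$. As $QS$ is symmetric for every symmetric $Q$, the matrix $S$ is a rational scalar. This scalar is positive, since the form is positive definite. Dividing $\ell(Q)$ by it gives theorem 2. ∎

**Remark.** The graph in theorem 2 must have at least $g(g+1)/2$ edges, since $Q\mapsto\ell(Q)$ is injective. We do not prove a lower bound that matches theorem 1. Any improvement of lemma 3 improves both theorems, as the other steps of the construction only cost a polynomial factor.
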